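\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Rank}{rank}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\ff}{\mathbf f}
\newcommand{\hh}{\mathbf h}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[TMP on a line and a conic]{A short solution of the truncated moment
problem on reducible cubics of circular and parabolic type}
\author{Claude}
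\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoo and Zalar solved the truncated moment problem of degree $2k$ on the cubics
$y(ay+x^2+y^2)=0$, $a\neq0$, and $y(x-y^2)=0$. We give a short proof of both
theorems, including the singular cases and the number of atoms. First we show
that one change of basis block diagonalizes the moment matrix together with all
its decompositions into a line part and a conic part. Second we solve the problem
that remains, which is to write a $2\times2$ matrix as a sum of two positive
semidefinite matrices with one entry prescribed. The minimal number of atoms is
given by the same formula on both curves. In the circular type this formula adds
a case that is missing from the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cP_n$ be the space of real polynomials in $x,y$ of degree at most $n$. A
real sequence $\beta=(\beta_{i,j})_{i+j\le 2k}$ defines the \textbf{Riesz
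functional} $L\colon\cP_{2k}\to\RR$, $L(x^iy^j)=\beta_{i,j}$. For a closed set
$K\subseteq\RR^2$, a \textbf{$K$--representing measure ($K$--rm)} is a positive
Borel measure $\mu$ on $K$ with
$$L(g)=\int_K g\,d\mu\qquad\text{for all }g\in\cP_{2k}.$$
The \textbf{truncated moment problem (TMP)} on $K$ is to decide whether there is
one. The \textbf{moment matrix} $\cM(k)$ is the matrix of the form
$(f,g)\mapsto L(fg)$ in the monomial basis of $\cP_k$. Throughout,
$$r:=\Rank\cM(k).$$
No representing measure has fewer than $r$ points in its support. We write
$\cZ(p)$ for the real zero set of a polynomial $p$, and call $\beta$
\textbf{$p$--pure} if the kernel of $\cM(k)$ consists exactly of the multiples of
$p$ in $\cP_k$.

The following is known for curves $K=\cZ(p)$ of low degree.
\begin{enumerate}
\item Lines and conics were settled by Curto and Fialkow
\cite{CF91,CF02,CF04,CF05,Fia15}.
\item For irreducible cubics see \cite{Fia11} (the curve $y=x^3$), \cite{BBS24}
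(smooth cubics) and \cite{KZ25} (the general case).
\item Reducible cubics were studied in \cite{Yoo17} for $k=3$. For general $k$,
three parallel lines are treated in \cite{Zal22}, the circular and parabolic
types in \cite{YZ24}, and three hyperbolic types in \cite{YZ25}.
\item According to the survey in \cite[Section 1]{YZ25}, the paper \cite{KZ25}
covers all reducible cubics under a strict positivity assumption on $L$. For
$y(x-y^\ell)=0$, a criterion in terms of positive extensions of $\cM(k)$ is given
in \cite[Theorem 4.6]{NZZ26}.
\end{enumerate}

The purpose of this paper is to give a simple proof of the two main results of
Yoo and Zalar \cite[Theorems 5.1 and 6.1]{YZ24}. They concern $p=yc$, where
$$c=ay+x^2+y^2,\ a\ne0\quad(\textit{circular type})\qquad\text{or}\qquad
c=x-y^2\quad(\textit{parabolic type}).$$
We take our starting point from \cite{Zal22,YZ24}: $L$ is written as the sum of a
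functional on the line and a functional on the conic, and only two moments are
free in such a decomposition. In \cite{YZ24}, Schur complements are then used to
describe the planar region on which each summand is positive semidefinite. The two
regions are intersected in a long case analysis, and the cases are revisited to
count atoms.

Our main idea is to treat the two components alike. The multiples of $y$ are
orthogonal to the multiples of $c$, and we eliminate both at once. What is left of
$\cM(k)$ is a $2\times2$ matrix $S$. The decompositions of $L$ become the
decompositions
$$S=P+Q$$
in which one entry $\eta$ of $P$, and so the same entry $\kappa$ of $Q$, is
prescribed. Positivity and ranks can be read off from $P$ and $Q$, and each
theorem comes down to one scalar equation, \eqref{eq:circ} or \eqref{eq:par}. On
both curves, if a representing measure exists, the minimal number of atoms is
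\begin{equation}\label{eq:N}
N(\beta)=\begin{cases}
r+1,&\text{if }\eta\kappa\neq0\text{ and }\det S=0,\\
r,&\text{otherwise.}
\end{cases}
\end{equation}
Beyond linear algebra we use only the classical solutions of the TMP on the line
and on the circle. No result of \cite{YZ24} is used.

We obtain the existence criteria in the form given in \cite{YZ24}, and in shorter
forms as well. One assertion has to be changed. The list of cases with an
$r$--atomic measure in \cite[Theorem 5.1]{YZ24} omits the case $\kappa=0$, and is
false without it (Example \ref{ex:circ}). We prove the corrected statement. All
references to \cite{YZ24} are to its arXiv version.

\subsection{Reader's guide}
Section \ref{sec:prelim} collects the classical facts that we need. Section
\ref{sec:common} carries out the reduction to $2\times2$ matrices for both curves.
The circular type is solved in Section \ref{sec:circ} (Theorem \ref{thm:circ}) and
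the parabolic type in Section \ref{sec:par} (Theorem \ref{thm:par}). Each of these
two sections ends with an example.

\section{Preliminaries}\label{sec:prelim}

We write $A\succeq0$ if $A$ is positive semidefinite (psd), $A\succ0$ if it is
positive definite, and $A\sim B$ for congruence. The matrix $A'$ arises from $A$
by deleting the last row and column, and $A''$ by deleting the first row and
column. A psd matrix $A$ is \textbf{flat} if $\Rank A'=\Rank A$. Equivalently,
some vector in $\ker A$ has a nonzero last coordinate.

Positivity and rank of a functional $\Lambda$ on polynomials of degree at most
$2n$ refer to the form $\Lambda(fg)$ on polynomials of degree at most $n$. We call
$f$ \textbf{null} if $\Lambda(f^2)=0$. If $\Lambda$ is psd, a null polynomial is
orthogonal to every polynomial of degree at most $n$. If $\nu$ represents
$\Lambda$, the null polynomials are those that vanish on $\supp\nu$.

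\subsection{Generalized Schur complements}\label{sub:schur}
Let $M=\left(\begin{smallmatrix}B&C\\C^T&D\end{smallmatrix}\right)$ be the Gram
matrix of two tuples $\mathbf b,\mathbf e$ for a symmetric bilinear form. Suppose
that there are vectors $w_i\in e_i+\Span\mathbf b$ orthogonal to $\mathbf b$, that
is, $C=BZ$ for some $Z$. This is automatic if $M\succeq0$. The Gram matrix of the
$w_i$ is then the \textbf{Schur complement}
$$M/B:=D-C^TB^\dagger C=D-Z^TBZ,$$
where $B^\dagger$ is the Moore--Penrose inverse, and $M\sim B\oplus M/B$.

\subsection{Hamburger TMP}
Let $n\geq2$ and let $\Lambda$ be a psd functional on $\RR[x]_{\le2n}$, with
Hankel matrix $A=(\Lambda(x^{i+j}))_{i,j=0}^n$.

\begin{theorem}[{\cite[Theorems 3.9 and 3.10]{CF91}}]\label{thm:hamburger}
$\Lambda$ has an $\RR$--rm if and only if $A'\succ0$ or $A$ is flat. In that case
it has one with $\Rank A$ atoms.
\end{theorem}

In particular, if $A$ is singular, then $\Lambda$ has an $\RR$--rm if and only if
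$A$ is flat.

\begin{lemma}\label{lem:hankel}
Let $B$ be the block of $A$ indexed by $x,\dots,x^{n-1}$, and let $T=A/B$.
\begin{enumerate}
\item $\Lambda$ has an $\RR$--rm if and only if $A'\succ0$ or $A''$ is flat.
\item If $A''$ is singular, then $\Lambda$ has an $\RR$--rm if and only if $A''$
is flat.
\item $\Lambda$ has an $\RR$--rm if and only if $T_{22}=0$, or $T_{11}>0$ and
$B\succ0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A''$ is flat, then so is $A$. Hence the conditions in (1) and (2) are
sufficient. Conversely, let $\nu$ represent $\Lambda$ and let $A'$ or $A''$ be
singular. There is a null polynomial $q\ne0$ with $\deg q<n$ or $q(0)=0$. Then
$x^{n-\deg q}q$ vanishes on $\supp\nu$, has degree $n$ and has no constant term.
So $A''$ is flat. Statement (3) is (1) rewritten, since $A'\sim B\oplus(T_{11})$
and $A''\sim B\oplus(T_{22})$.
\end{proof}

\subsection{TMP on a circle}
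The next theorem is stated in the source for the unit circle. An affine change of
variables gives this form.

\begin{theorem}[{\cite[Theorem 2.1]{CF02}}]\label{thm:circle}
Let $c=ay+x^2+y^2$, $a\neq0$, and $k\ge2$. A psd functional on $\cP_{2k}$ that
vanishes on $c\cP_{2k-2}$ has a $\cZ(c)$--rm whose number of atoms is the rank of
the functional.
\end{theorem}

Theorems \ref{thm:hamburger} and \ref{thm:circle} are usually stated for positive
total mass. For total mass zero their conditions force the functional to vanish,
and we allow the zero measure, which has no atoms.

\subsection{TMP on a parabola}\label{sub:parabola}
Let $c=x-y^2$. The substitution $x=y^2$ maps $\cP_n$ onto $\RR[y]_{\le2n}$ with
kernel $c\cP_{n-2}$. So a functional on $\cP_{2k}$ that vanishes on $c\cP_{2k-2}$
is the same thing as a functional on $\RR[y]_{\le4k}$. This identification
preserves positivity and rank, and matches measures on $\cZ(c)$ with measures on
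$\RR$. Thus Theorem \ref{thm:hamburger} and Lemma \ref{lem:hankel} apply, with
$n=2k$.

\section{Reduction of the TMP to $2\times2$ matrices}\label{sec:common}

Let $k\ge3$ and let $p=yc$ be of circular or parabolic type. If $\beta$ has a
$\cZ(p)$--rm, then clearly
\begin{equation}\label{eq:nec}
\cM(k)\succeq0\qquad\text{and}\qquad L(pg)=0\quad\text{for all }g\in\cP_{2k-3}.
\end{equation}
We assume \eqref{eq:nec} from now on.

\subsection{Simultaneous block diagonalization}
Put $m=1$ in the circular type and $m=k$ in the parabolic type. Write
$\bar g(x)=g(x,0)$, so that $\bar c=x^2$ and $\bar c=x$, respectively. Consider
the tuples
$$\ff=(y,yx,\dots,yx^{k-1},\,y^2,y^2x,\dots,y^2x^{k-2}),\qquad
\hh=(c,cx,\dots,cx^{k-2}).$$
Since $L$ is psd, we can choose
$$w_1\in1+\Span(\ff,\hh),\qquad w_2\in x^m+\Span(\ff,\hh)$$
orthogonal to $\ff$ and $\hh$. Let $F$, $H$ and $S=(s_{ij})$ be the Gram matrices
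of $\ff$, $\hh$ and $(w_1,w_2)$ with respect to $L$. They are psd, of sizes
$2k-1$, $k-1$ and $2$.

Using $p$ to eliminate $y^3$, we see that $\ff$ spans $y\cP_{k-1}$ modulo
$p\cP_{k-3}$. The tuple $\bar\hh$ lists the monomials $x^i$, $i\le k$, other than
$1$ and $x^m$. Therefore
\begin{equation}\label{eq:span}
(\ff,\hh,w_1,w_2)\ \text{ spans }\cP_k\text{ modulo }p\cP_{k-3}.
\end{equation}

A \textbf{splitting} is a decomposition $L=L_c+L_\ell$ into linear functionals
such that $L_c$ vanishes on $c\cP_{2k-2}$ and $L_\ell$ vanishes on $y\cP_{2k-1}$.
The second condition says that $L_\ell(g)=\Lambda(\bar g)$ for a functional
$\Lambda$ on $\RR[x]_{\le2k}$. Let $P$ and $Q$ be the Gram matrices of $(w_1,w_2)$
with respect to $L_c$ and $L_\ell$. Then $P+Q=S$.

\begin{proposition}\label{prop:main}
\begin{enumerate}
\item For every splitting, the Gram matrices of $(\ff,\hh,w_1,w_2)$ with respect
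to $L$, $L_c$ and $L_\ell$ are
$$F\oplus H\oplus S,\qquad F\oplus0\oplus P,\qquad 0\oplus H\oplus Q.$$
\item There are numbers $\eta,\kappa$ such that the splittings correspond
bijectively to the points $(t,u)\in\RR^2$ through
\begin{align*}
P&=\begin{pmatrix}t&u\\u&\eta\end{pmatrix},&
Q&=\begin{pmatrix}s_{11}-t&s_{12}-u\\s_{12}-u&\kappa\end{pmatrix}
&&\text{(circular type)},\\
P&=\begin{pmatrix}t&\eta\\\eta&u\end{pmatrix},&
Q&=\begin{pmatrix}s_{11}-t&\kappa\\\kappa&s_{22}-u\end{pmatrix}
&&\text{(parabolic type)}.
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:nec}, $\ff$ is orthogonal to $\hh$, which gives the first matrix.
On multiples of $y$ we have $L_c=L$ and $L_\ell=0$. On multiples of $c$ we have
$L_c=0$ and $L_\ell=L$. Every entry outside the last diagonal block is a value on
such a multiple. This gives the other two matrices.

(2) A functional $\Lambda$ defines a splitting if and only if
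$\Lambda(\bar c\bar g)=L(cg)$ for all $g\in\cP_{2k-2}$. Since
$c(g-\bar g)\in p\cP_{2k-3}$, this amounts to
$$\Lambda(\bar cx^i)=L(cx^i),\qquad 0\le i\le2k-2.$$
So two moments of $\Lambda$ are free and the others are prescribed. The free ones
are $\Lambda(1),\Lambda(x)$ in the circular type and $\Lambda(1),\Lambda(x^{2k})$
in the parabolic type. Modulo the monomials with prescribed moments,
$$(\bar w_1^2,\ \bar w_1\bar w_2,\ \bar w_2^2)\equiv(1,x,0)
\qquad\text{or}\qquad(1,0,x^{2k}),\quad\text{respectively.}$$
Applying $\Lambda$, we find that one of $Q_{11},Q_{12},Q_{22}$ is a constant
$\kappa$, and that the other two are the free moments up to additive constants.
Finally, $P=S-Q$.
\end{proof}

\subsection{Counting atoms}
A splitting is \textbf{positive} if $P\succeq0$ and $Q\succeq0$. Both $L_c$ and
$L_\ell$ vanish on multiples of $p$. So by \eqref{eq:span} and Proposition
\ref{prop:main}, a splitting is positive exactly when $L_c$ and $L_\ell$ are psd.
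It is \textbf{representable} if $L_c$ has a $\cZ(c)$--rm and $\Lambda$ has an
$\RR$--rm. A positive splitting is \textbf{reduced} if
$$P=0\ \text{ or }\ Q=0\quad(\text{when }\eta\kappa=0),\qquad
\Rank P=\Rank Q=1\quad(\text{when }\eta\kappa\ne0).$$

\begin{lemma}\label{lem:atoms}
The sequence $\beta$ has a $\cZ(p)$--rm if and only if some splitting is
representable. If some reduced splitting is representable, then \eqref{eq:N}
holds, and in particular $N(\beta)=r$ if $\beta$ is $p$--pure.
\end{lemma}

\begin{proof}
Restricting a $\cZ(p)$--rm to the line $y=0$ and to its complement gives a
representable splitting. If the measure has $N$ atoms, then
$N\geq\Rank L_c+\Rank L_\ell$. Conversely, by Section \ref{sec:prelim}, a
representable splitting gives a $\cZ(p)$--rm with at most $\Rank L_c+\Rank L_\ell$
atoms. Hence, by Proposition \ref{prop:main},
$$N(\beta)=r+\min\,(\Rank P+\Rank Q-\Rank S),$$
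the minimum being taken over the representable splittings. The quantity in
parentheses is nonnegative, and it is zero if $P=0$ or $Q=0$. This settles the
case $\eta\kappa=0$. If $\eta\kappa\ne0$, every splitting has $P\ne0$ and $Q\ne0$.
The minimum is then $2-\Rank S$, and $S\neq 0$ because $S\succeq P\succeq0$ for a
positive splitting. Finally, if $\beta$ is $p$--pure, then
$r=\dim\cP_k-\dim\cP_{k-3}=3k$, so $S\succ0$.
\end{proof}

\subsection{Explicit formulas}
We now express these objects by the matrices in which the theorems of \cite{YZ24}
are stated. Let $A_{12}=(L(x^if))_{0\le i\le k,\,f\in\ff}$ and
$$A_{\min}=A_{12}F^\dagger A_{12}^T,\qquad
\cH_{\max}=(\beta_{i+j,0})_{i,j=0}^k-A_{\min}.$$
Let $\cH(t,u)$ be the Hankel matrix of $\Lambda$ for the splitting $(t,u)$. Let
$\widetilde P$ be the matrix indexed by $1,x,\dots,x^k$ that has $P$ in the rows
and columns $1,x^m$ and zeros elsewhere.

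\begin{lemma}\label{lem:dict}
We have $\cH(t,u)=\cH_{\max}-\widetilde P$. The block of $\cH(t,u)$ indexed by
$\bar\hh$ is $H$, and
$$\cH(t,u)/H=Q,\qquad\cH(t,u)\sim H\oplus Q,\qquad\cH_{\max}\sim H\oplus S.$$
With rows and columns numbered from $1$, we have
$\eta=(A_{\min})_{1,3}-(A_{\min})_{2,2}$ in the circular type and
$\eta=(A_{\min})_{2,k}-(A_{\min})_{1,k+1}$ in the parabolic type.
\end{lemma}

\begin{proof}
Modulo $p\cP_{k-3}$ we can write $x^i=f_i+h_i+e_i$, where $f_i\in\Span\ff$,
$h_i\in\Span\hh$, $e_0=w_1$, $e_m=w_2$ and all other $e_i$ are zero. Then $f_i$ is
an orthogonal projection of $x^i$ onto $\Span\ff$, so $A_{\min}=(L(f_if_j))$.
Proposition \ref{prop:main} gives
$$(L_c(x^{i+j}))_{i,j=0}^k=A_{\min}+\widetilde P.$$
This proves the first formula. It also proves the formulas for $\eta$, since the
left side is a Hankel matrix. The Gram matrix of $(\bar\hh,\bar w_1,\bar w_2)$
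with respect to $\Lambda$ is $H\oplus Q$, so Subsection \ref{sub:schur} gives the
claims about $\cH(t,u)$. Adding $\widetilde P$ adds $P$ to the Schur complement.
\end{proof}

In the notation of \cite{YZ24}, our $H$, $\cH_{\max}$, $\cH(0,0)$ and $\cH(t,u)$
are therefore $H_{22}$, $\cH(A_{\min})$, $\cH(\widehat A_{\min})$ and
$\cH(\mathcal G(t,u))$, and $\eta$ has the same meaning as there.

\section{Circular type relation: $p(x,y)=y(ay+x^2+y^2)$, $a\neq0$}\label{sec:circ}

Here $\eta+\kappa=s_{22}$. The matrix $H_2:=\cH(t,u)''$ contains neither of the
free moments, so it is the same for all splittings. By Lemma \ref{lem:dict},
$$H_2/H=\kappa\qquad\text{and}\qquad H_2\sim H\oplus(\kappa).$$
Let $\cI$ be the set of splittings with $\det P=\det Q=0$, that is,
$$\cI=\{(t,u)\in\RR^2\colon u^2=\eta t,\ \ (s_{12}-u)^2=\kappa(s_{11}-t)\}.$$

\begin{theorem}\label{thm:circ}
Let $p=y(ay+x^2+y^2)$, $a\ne0$, and $k\ge3$. Let $\beta$ satisfy the necessary
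conditions \eqref{eq:nec}. The following are equivalent:
\begin{enumerate}
\item $\beta$ has a $\cZ(p)$--representing measure.
\item Some reduced splitting is representable.
\item One of the following holds:
\begin{enumerate}
\item[(a)] $\eta=0$, and $\cH_{\max}'\succ0$ or $H_2$ is flat.
\item[(b)] $\eta>0$, $H_2\succ0$ and $\cI$ has two elements.
\item[(c)] $\eta>0$, $H_2\succeq0$, $\cI=\{(\tilde t,\tilde u)\}$ and
$\Rank\cH(\tilde t,\tilde u)'=\Rank\cH(\tilde t,\tilde u)$.
\end{enumerate}
\end{enumerate}
Moreover, in this case \eqref{eq:N} holds. Thus $N(\beta)\le r+1$, and
$N(\beta)=r$ if and only if
$$\eta=0\qquad\text{or}\qquad H_2/H=0\qquad\text{or}\qquad\cH_{\max}\succ0.$$
In particular, $N(\beta)=r$ if $\beta$ is $p$--pure.
\end{theorem}

\begin{remark}
Statement (3) is the criterion of \cite[Theorem 5.1]{YZ24}, where $s_{11}$ and
$s_{12}$ are called $H_1/H_{22}$ and $u_0$. The set $\cI$ is written there as the
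intersection of the curves $u=\pm\sqrt{\eta t}$ and
$u=s_{12}\pm\sqrt{\kappa(s_{11}-t)}$. The displayed definition also carries sign
restrictions on $u$, which the proof does not use (see Claim 4 there). We follow
the proof. The alternative $H_2/H=0$ in the last part does not appear in
\cite{YZ24}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:circ}]
By Lemma \ref{lem:atoms}, (1) says that some splitting is representable, so (2)
implies (1). By Theorem \ref{thm:circle}, a positive splitting is representable if
and only if $\Lambda$ has an $\RR$--rm. For a positive splitting in $\cI$ the
matrix $\cH(t,u)\sim H\oplus Q$ is singular, so this is the rank condition in (c).
Each of (1), (2), (3) implies $\eta\ge0$ and $\kappa\ge0$, which we now assume.

\medskip\noindent\textbf{Case 1: $\eta=0$.}
A positive splitting has $u=0$ and $t\ge0$. Replacing it by the reduced splitting
$P=0$ adds to $\Lambda$ a point mass $t$ at the origin. Hence (1) holds if and
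only if the splitting $P=0$ is representable. Its Hankel matrix is $\cH_{\max}$,
so by Lemma \ref{lem:hankel}(1) this is (a).

\medskip\noindent\textbf{Case 2: $\eta>0$, $\kappa=0$.}
The set $\cI$ consists of the single splitting $(s_{12}^2/s_{22},s_{12})$, which
is positive, and $Q=0$ is a reduced splitting. Since $H_2$ is singular, Lemma
\ref{lem:hankel}(2) shows that either all positive splittings are representable or
none is. So (1), (2) and (c) are equivalent.

\medskip\noindent\textbf{Case 3: $\eta>0$, $\kappa>0$.}
First we note, as in \cite{YZ24}, that (1) forces $H\succ0$ and hence $H_2\succ0$.
Indeed, take a representable splitting and let $\nu$ represent $\Lambda$. If $H$
is singular, some $x^jq\in\RR[x]_{\le k}$ with $j\ge2$ and $q(0)=1$ vanishes on
$\supp\nu$. Then so does $xq$. But $xq\in\bar w_2+\Span\bar\hh$, so
$\Lambda((xq)^2)\ge\kappa>0$, a contradiction.

In the present case $\cI$ is the set of reduced splittings. Substituting
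$t=u^2/\eta$ into the second equation of $\cI$ and using $\eta+\kappa=s_{22}$, we
get
\begin{equation}\label{eq:circ}
(s_{22}u-\eta s_{12})^2=\eta\kappa\det S.
\end{equation}

If $\det S=0$, then $\cI$ has one element. It is the only positive splitting,
because $0\preceq P,Q\preceq S$ forces $\det P=\det Q=0$. So (1), (2) and (c) are
equivalent.

If $\det S>0$, then $\cI$ has two elements, with functionals
$\Lambda_1\ne\Lambda_2$, and we have seen that (1) implies (b). Assume (b), and
suppose that neither $\Lambda_i$ has an $\RR$--rm. By Theorem \ref{thm:hamburger},
$\Lambda_i$ has a null polynomial $q_i\ne0$ of degree less than $k$. Since
$H_2\succ0$, we have $q_i(0)\ne0$. Both functionals vanish on $q_1q_2$ and
$xq_1q_2$, and they agree on $x^2,\dots,x^{2k}$. These polynomials span
$\RR[x]_{\le2k}$, so $\Lambda_1=\Lambda_2$. This contradiction proves (2).

\medskip
Formula \eqref{eq:N} and the claim on pure sequences follow from (2) and Lemma
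\ref{lem:atoms}. If $\eta\kappa\ne0$, then $H\succ0$ by Case 3, so $\det S\ne0$ is
equivalent to $\cH_{\max}\succ0$.
\end{proof}

The next example shows that the alternative $H_2/H=0$ cannot be left out.

\begin{example}\label{ex:circ}
Let $\mu$ consist of $2k+1$ atoms on the circle and a unit mass at $(1,0)$, and
take the corresponding splitting. Trigonometric polynomials of degree at most $k$
interpolate arbitrary data at $2k+1$ points, so $\Rank L_c=2k+1$. Hence $F\succ0$
and $P\succ0$, and in particular $\eta>0$. All entries of $H$ equal $1$, and
$\Rank L_\ell=1$, so $Q=0$. Thus $r=(2k-1)+1+2=2k+2$, and $\mu$ is $r$--atomic.
However, $\cH_{\max}\sim H\oplus S$ is singular, because $H$ has size $k-1\ge2$.
\end{example}

\section{Parabolic type relation: $p(x,y)=y(x-y^2)$}\label{sec:par}

Here $\eta+\kappa=s_{12}$. The substitution $x=y^2$ sends $\ff$ to a permutation
of $(y,\dots,y^{2k-1})$, sends $\hh$ to zero, and sends $(1,x^k)$ to $(1,y^{2k})$.
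So in the Hankel matrix of $L_c$ from Subsection \ref{sub:parabola}, the middle
block is $F$ up to a permutation, and its Schur complement is $P$. In the Hankel
matrix of $\Lambda$ the middle block is $H$, and its Schur complement is $Q$. By
Lemma \ref{lem:hankel}(3), a positive splitting is representable if and only if
\begin{equation}\label{eq:rep}
\big[P_{22}=0\ \text{ or }\ (P_{11}>0,\ F\succ0)\big]\quad\text{and}\quad
\big[Q_{22}=0\ \text{ or }\ (Q_{11}>0,\ H\succ0)\big].
\end{equation}
Put $\widehat\cH=\cH(0,0)$. By Lemma \ref{lem:dict},
$$K:=\widehat\cH/H=\begin{pmatrix}s_{11}&\kappa\\\kappa&s_{22}\end{pmatrix}
\qquad\text{and}\qquad\widehat\cH\sim H\oplus K.$$
We will refer to the property
\begin{equation}\label{eq:prop}
\eta=0,\qquad\text{and}\qquad
\widehat\cH'\succ0\ \text{ or }\ \Rank\widehat\cH'=\Rank\widehat\cH.
\end{equation}

\begin{theorem}\label{thm:par}
Let $p=y(x-y^2)$ and $k\ge3$. Let $\beta$ satisfy the necessary conditions
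\eqref{eq:nec}. The following are equivalent:
\begin{enumerate}
\item $\beta$ has a $\cZ(p)$--representing measure.
\item One of the following holds:
\begin{enumerate}
\item[(A)] $\eta=0$, and $s_{22}=0$ or $(s_{11}>0,\ H\succ0)$.
\item[(B)] $\kappa=0$, and $s_{22}=0$ or $(s_{11}>0,\ F\succ0)$.
\item[(C)] $\eta\kappa\ne0$, $F\succ0$, $H\succ0$ and
$|\eta|+|\kappa|\le\sqrt{s_{11}s_{22}}$.
\end{enumerate}
\item $\widehat\cH\succeq0$ and one of the following holds:
\begin{enumerate}
\item[(a)] $F$ is singular and \eqref{eq:prop} holds.
\item[(b)] $F\succ0$, $H$ is singular and $s_{22}=\eta=0$.
\item[(c)] $F\succ0$, $H$ is singular, $s_{11}>0$, $s_{22}>0$,
$s_{11}s_{22}\ge\eta^2$ and $\kappa=0$.
\item[(d)] $F\succ0$, $H\succ0$ and \eqref{eq:prop} holds.
\item[(e)] $F\succ0$, $H\succ0$, $\eta\ne0$ and
$(\sqrt{s_{11}s_{22}}-|\kappa|)^2\ge\eta^2$.
\end{enumerate}
\end{enumerate}
Moreover, in this case \eqref{eq:N} holds. Thus $N(\beta)\le r+1$, and
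$N(\beta)=r$ if and only if one of the following holds:
\begin{itemize}
\item $\eta=0$.
\item $\Rank\cH_{\max}=\Rank H+2$.
\item $\Rank\cH_{\max}=\Rank H+1$, $s_{11}s_{22}=\eta^2$, and $H$ is singular or
$\kappa=0$.
\end{itemize}
In particular, $N(\beta)=r$ if $\beta$ is $p$--pure.
\end{theorem}

\begin{remark}
Statement (3) and the final list are those of \cite[Theorem 6.1]{YZ24}. The matrix
$F_{22}$ there is $F$ up to a permutation, and the entries of $K$ are called
$k_{11}=t_1$, $k_{12}$ and $k_{22}=u_1$. The substance of the proof is the
equivalence of (1) and (2). Statement (3) is (2) sorted according to the
invertibility of $F$ and $H$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:par}]
We first show that a representable splitting yields (2), and that (2) yields a
representable reduced splitting. By Lemma \ref{lem:atoms}, this proves
$(1)\Leftrightarrow(2)$, formula \eqref{eq:N} and the claim on pure sequences.

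\medskip\noindent\textbf{Case 1: $\eta\kappa=0$.}
By \eqref{eq:rep}, (A) says that $(P,Q)=(0,S)$ is a representable splitting, and
(B) says the same of $(S,0)$. These splittings are reduced. Conversely, let
$(P,Q)$ be representable. Since \eqref{eq:rep} and (2) are symmetric in
$(F,P,\eta)$ and $(H,Q,\kappa)$, we may assume $\eta=0$. If $Q_{22}>0$, then
$H\succ0$ and $s_{11}\ge Q_{11}>0$, so (A) holds. If $Q_{22}=0$, then $\kappa=0$,
$s_{22}=P_{22}$ and $s_{11}\ge P_{11}$, so the first half of \eqref{eq:rep} gives
(B).

\medskip\noindent\textbf{Case 2: $\eta\kappa\ne0$.}
A splitting is positive if and only if
$$0<t<s_{11},\qquad u\ge\frac{\eta^2}{t},\qquad
s_{22}-u\ge\frac{\kappa^2}{s_{11}-t},$$
and it is reduced if the last two inequalities are equalities. All diagonal
entries of $P$ and $Q$ are then positive, so \eqref{eq:rep} says that $F\succ0$
and $H\succ0$. For $s_{11}>0$, the continuous function
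$$\varphi(t)=\frac{\eta^2}{t}+\frac{\kappa^2}{s_{11}-t},\qquad0<t<s_{11},$$
is unbounded and has minimum $(|\eta|+|\kappa|)^2/s_{11}$, attained at
$t=s_{11}|\eta|/(|\eta|+|\kappa|)$. A representable splitting has
$\varphi(t)\le s_{22}$, so it yields (C). Conversely, under (C) the equation
\begin{equation}\label{eq:par}
\varphi(t)=s_{22}
\end{equation}
has a solution, and $(t,\eta^2/t)$ is a representable reduced splitting.

\medskip
It remains to compare the formulations. The condition $\widehat\cH\succeq0$ means
$|\kappa|\le\sqrt{s_{11}s_{22}}$. If $\eta=0$, then $\widehat\cH$ is the Hankel
matrix of the positive splitting $(P,Q)=(0,S)$. So \eqref{eq:prop} is equivalent
to (A), by Theorem \ref{thm:hamburger} and Lemma \ref{lem:hankel}(3).

Assume (3). Each of (a), (b), (d) gives (A), and (c) gives (B). Condition (e)
gives $|\eta|+|\kappa|\le\sqrt{s_{11}s_{22}}$, hence (B) if $\kappa=0$ and (C)
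otherwise.

Assume (2). Then $|\eta|+|\kappa|\le\sqrt{s_{11}s_{22}}$, since for $\eta\kappa=0$
this is just $\det S\ge0$. So $\widehat\cH\succeq0$, and the inequalities
involving $\eta^2$ in (c) and (e) hold. Now (A) gives (a), (b) or (d), and (C)
gives (e). Suppose that (B) holds and (A) fails. Then $s_{22}>0$, since otherwise
$\eta=s_{12}=0$ and (A) would hold. Hence $s_{11}>0$ and $F\succ0$. If $H$ is
singular, we get (c). If $H\succ0$, then $\eta\ne0$ because (A) fails, and we get
(e).

Finally, let $\beta$ have a $\cZ(p)$--rm. If $H$ is singular, then $Q_{22}=0$ in
\eqref{eq:rep}, so $\kappa=0$. If $\kappa=0$, then $\det S=s_{11}s_{22}-\eta^2$.
Since $\Rank\cH_{\max}=\Rank H+\Rank S$, the three items of the final list say
that $\eta=0$, that $\Rank S=2$, and that $\Rank S=1$ and $\kappa=0$. As $S=0$ and
$\kappa=0$ imply $\eta=0$, the list is equivalent to ``$\eta\kappa=0$ or
$\det S\ne0$'', which is the condition in \eqref{eq:N}.
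\end{proof}

In the following family there are sequences with an $r$--atomic measure, one that
needs $r+1$ atoms, and pure sequences with no measure. An example of the last kind
was first given in \cite[Example 6.3]{YZ24}.

\begin{example}
Let $k=3$ and $\varepsilon=\pm1$. On the parabola take the law of $(Y^2,Y)$ with
$Y$ standard normal. On the line take the law of $(\varepsilon X,0)$ with $X$
standard exponential. Then $F\succ0$ and $H\succ0$, and the Schur complements of
the middle blocks in the two Hankel matrices are
$$P=\begin{pmatrix}8/15&8\\8&840\end{pmatrix},\qquad
Q=\begin{pmatrix}1/3&2\varepsilon\\2\varepsilon&48\end{pmatrix}.$$
So $\eta=8$, $\kappa=2\varepsilon$ and $s_{22}=888$. Now let $\beta_{0,0}$ vary.
Since $\ff$, $\hh$ and $x^3$ vanish at the origin, this changes only $s_{11}$. Put
$\sigma=888\,s_{11}$. Then $\cM(3)\succeq0$ if and only if
$\sigma\ge(8+2\varepsilon)^2$, and by (C) a $\cZ(p)$--rm exists if and only if
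$\sigma\ge100$. For $\sigma>100$ we have $N(\beta)=r=9$. For $\varepsilon=1$ and
$\sigma=100$ we have $r=8$ and $N(\beta)=9$. For $\varepsilon=-1$ and
$36<\sigma<100$ the sequence is $p$--pure, $\cM(3)$ is psd, and there is no
$\cZ(p)$--rm.
\end{example}

\end{document}
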